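\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\FF}{\Bbbk}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bbI}{\mathbb{I}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\tE}{\mathtt{E}}
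\newcommand{\tS}{\mathtt{S}}
\newcommand{\la}{\lambda}
\newcommand{\spl}{\mathord{\curlyvee}}
\newcommand{\mer}{\mathord{\curlywedge}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\GL}{GL}

\title{Affine quiver Schur algebras via straight lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Miemietz and Stroppel that the affine
Schur algebra, completed at a central character, is isomorphic to a completed
quiver Schur algebra. Both algebras are realised by matrices indexed by ordered
set partitions, and after completion the two matrix algebras are equal. The main
step, that splits, merges and polynomials generate the affine Schur algebra, is
derived from the triangle inequality in $\R^n$. The argument works in every
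characteristic and for every nonzero value of the Hecke parameter.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\setlength{\parindent}{0pt}
\setlength{\parskip}{3pt}

\section{Introduction}

The subject of this paper is the \emph{affine Schur algebra}
\[
\cS=\End_{\cH}\Big(\bigoplus_{J\subseteq\bbI}\bv_J\cH\Big),
\]
studied by Green \cite{Green} and Vign\'eras \cite{V}. Here $\cH$ is the affine
Hecke algebra of $\GL_n$ over a field $\FF$ with parameter $q$, and the
$\bv_J\cH$ are its permutation modules. Suppose that $q$ is the order of the
residue field of a $p$-adic field $E$, and that $\FF$ is algebraically closed of
characteristic different from $p$. Then, by \cite{V}, the $\cS$-modules form a
full subcategory of the unipotent block of $\GL_n(E)$ which contains all simple
objects of the block.

\emph{Quiver Schur algebras} have a different origin. Stroppel and Webster
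\cite{SW} obtained them as convolution algebras attached to flagged
representations of the cyclic quiver, and they carry a $\Z$-grading by
construction. Miemietz and Stroppel \cite[Theorem~9.7]{MS} proved that the two
families agree after completion. This gives a grading on the $\cS$-modules with
a fixed generalised central character. We reprove their theorem, starting from
their definitions of the two algebras and using none of their results.

{\bf Main result:}
For every field $\FF$, every $q\in\FF^\times$ and every
$\ba\in(\FF^\times)^n$, the completion $\widehat\cS_\ba$ of $\cS$ at the central
character given by $\ba$ is isomorphic to the completed quiver Schur algebra
$\widehat\bA_\ba$ (Theorem~\ref{IsoTheorem}). The theorem of \cite{MS} is the
case $\ba=(q^{i_1},\dots,q^{i_n})$.

The proof uses one construction. Let $\zeta$ be the incidence matrix of the
refinement order on the ordered set partitions of $\{1,\dots,n\}$. Given a
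domain $R$ with an action of a permutation group $G$, and two equivariant
diagonal matrices $\beta$ and $\delta$, let $\cC(R,G;\beta,\delta)$ be the
algebra generated by all equivariant diagonal matrices over $R$ and by
\[
\beta\,\zeta\,\beta^{-1}\qquad\text{and}\qquad\delta\,\zeta^{t}\,\delta^{-1}.
\]
The quiver Schur algebra has this form by its definition, and so does $\cS$ by
Theorem~\ref{ThmS}. Completing such an algebra amounts to completing $R$. The
isomorphism is then
\[
\widehat\cS_\ba\;\cong\;\cC\big(\FF[[z_1,\dots,z_n]],\fS_\ba;\beta,\delta\big)
\;=\;\cC\big(\FF[[z_1,\dots,z_n]],\fS_\ba;\tE,\tS\big)\;\cong\;\widehat\bA_\ba ,
\]
where the equality holds because $\beta/\tE$ and $\delta/\tS$ are units.

The real work is to show that the generators above give all of $\cS$. For this
we view ordered set partitions as the faces of the braid arrangement in $\R^n$
and multiply generators along a line segment. The terms of such a product
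correspond to the ways of folding the segment along walls. Folding brings the
end points closer, so the straight path is the leading term.

The original proof in \cite{MS} builds a faithful representation from
Vign\'eras' double coset basis. It then constructs a second basis and
topological bases of the completions, computes the merges by a long induction,
and passes through two auxiliary algebras. Webster \cite{WebHecke} had earlier
obtained a Morita equivalence with a completed weighted KLR algebra. Maksimau
and Stroppel \cite{MakS} extended the isomorphism to higher level. They also
removed much computation by finding the polynomial representation inside the
defining module of $\cS$, acknowledging ideas of Kleshchev, and our
Proposition~\ref{PropRho} is a form of this observation. Their comparison still
goes through the modified quiver Schur algebra, which was realised geometrically
by Przezdziecki \cite{Prz}. The proof below needs no basis of either Schur
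algebra, no distinguished double coset representatives and no auxiliary quiver
Schur algebra. From outside it takes only the Bernstein basis of $\cH$ and
textbook facts on Galois theory, completions and the Bruhat order.

Several ingredients have a history. Equivariant matrices over a function field
are the algebraic form of fixed point localisation. They are used for Hecke
algebras in \cite{GKV}, and for Schur algebras in the twisted convolution
algebras of Lai and Minets \cite{LM}. Straight paths index bases in Webster's
work on Coulomb branches \cite{WebCoulomb}, and collinear triples of faces are
central in the work of Kapranov and Schechtman \cite{KS}. Lemma~\ref{Lemv} is a
classical symmetriser identity, see \cite[\S5.5]{Mac}. Comparing completed
polynomial representations up to units goes back to \cite{Lu}, \cite{BK} and
\cite{Rou}, and flatness is used for this purpose in \cite[\S2]{WebHecke}. Our
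contribution is the common description of the two algebras by the matrix
$\zeta$, together with the metric proof of generation.

\section{Preliminaries}

Throughout, $n\geq1$ is an integer, $\FF$ is a field and $q\in\FF^\times$. In
this section we introduce the matrix algebras and determine their completions.

\subsection{Ordered set partitions}
Let $\fS$ be the symmetric group on $\{1,\dots,n\}$, with simple reflections
$\bbI=\{s_1,\dots,s_{n-1}\}$, length function $\ell$ and parabolic subgroups
$W_J$ for $J\subseteq\bbI$. Its Bruhat order is generated by the relations
$v<v\,(i\;j)$ for $i<j$ with $v(i)<v(j)$. It is also the subword order on
reduced expressions, see \cite[Chapter~2]{BB}.

The group $\fS$ acts on Euclidean space $\R^n$ by $(wx)_{w(i)}=x_i$. We put
\[
[x]=\{(i,j)\mid x_i<x_j\}\qquad\text{and}\qquad \Pi=\{[x]\mid x\in\R^n\}.
\]
An element $\pi\in\Pi$ is the same as an ordered partition of $\{1,\dots,n\}$
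into nonempty blocks, where $(i,j)\in\pi$ says that the block of $i$ comes
before the block of $j$. We have $\pi\supseteq\sigma$ exactly when $\sigma$
arises from $\pi$ by joining adjacent blocks, and we then call $\sigma$ a
\emph{coarsening} of $\pi$. The group $\fS$ acts on $\Pi$ by $w[x]=[wx]$. A
point $x$ is determined by $[x]$ and the multiset of its coordinates, and a
coarsening of $\pi$ is determined by its sequence of block sizes. Hence:
\begin{enumerate}[(P1)]
\item The map $x\mapsto[x]$ is injective on each $\fS$-orbit in $\R^n$.
\item Each $\pi\in\Pi$ has at most one coarsening in a given $\fS$-orbit.
\end{enumerate}
For $J\subseteq\bbI$ let $\pi_J=[x]$, where $x$ is weakly increasing and
$x_i=x_{i+1}$ precisely for $s_i\in J$. The $\pi_J$ represent the $\fS$-orbits
in $\Pi$. The stabiliser of $\pi_J$ is $W_J$, and its coarsenings are the
$\pi_K$ with $K\supseteq J$. We write $\omega=\pi_\emptyset=\{(i,j)\mid i<j\}$.

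\subsection{Equivariant matrices}
Let a subgroup $G\subseteq\fS$ act faithfully on a commutative $\FF$-algebra $R$
which is a domain, and let $F=\Frac R$. We write $\Map_G$ for equivariant maps
and $G_\pi$ for the stabiliser of $\pi$. The set
\[
\M=\Map_G(\Pi\times\Pi,F)
\]
is an algebra under matrix multiplication. It contains $D=\Map_G(\Pi,R)$ as
diagonal matrices and $R^G$ as central scalar matrices. Let $e_\pi\in D$ be the
characteristic function of the orbit $G\pi$.

The algebra $\M$ acts on the space $\Map_G(\Pi,F)$ of equivariant column
vectors. Evaluation at orbit representatives $\pi$ identifies this space with
$\bigoplus_\pi F^{G_\pi}$, and $\phi\in e_\pi\M e_\sigma$ then acts by
\begin{equation}\label{action}
F^{G_\sigma}\to F^{G_\pi},\qquad
f\mapsto\sum_{w\in G/G_\sigma}\phi(\pi,w\sigma)\,w(f).
\end{equation}

\begin{lemma}\label{LemGalois}
Formula \eqref{action} identifies $e_\pi\M e_\sigma$ with
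$\Hom_{F^G}(F^{G_\sigma},F^{G_\pi})$.
\end{lemma}

\begin{proof}
By Galois theory, the embeddings $w\colon F^{G_\sigma}\to F$ for
$w\in G/G_\sigma$ form an $F$-basis of $\Hom_{F^G}(F^{G_\sigma},F)$. So
$\sum_w g_w\,w$ takes values in $F^{G_\pi}$ if and only if $g_{vw}=v(g_w)$ for
all $v\in G_\pi$ and all $w$. This is also the condition for the row
$\phi(\pi,w\sigma)=g_w$ to extend to an element of $e_\pi\M e_\sigma$, and the
extension is unique.
\end{proof}

\subsection{Splits and merges}
Define $\zeta\in\M$ by $\zeta(\pi,\sigma)=1$ if $\pi\supseteq\sigma$, and
$\zeta(\pi,\sigma)=0$ otherwise.

\begin{definition}\label{DefC}
Let $\beta,\delta\in D$ have no zero values. Then $\cC(R,G;\beta,\delta)$ is the
subalgebra of $\M$ generated by $D$ and the two matrices
\[
\spl=\beta\,\zeta\,\beta^{-1},\qquad \mer=\delta\,\zeta^t\,\delta^{-1}.
\]
For $\pi\supseteq\sigma$ we call $e_\pi\spl e_\sigma$ a \emph{split} and
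$e_\sigma\mer e_\pi$ a \emph{merge}.
\end{definition}

By (P2) we have $G_\pi\subseteq G_\sigma$, and the split and the merge are
supported on the single orbits $G(\pi,\sigma)$ and $G(\sigma,\pi)$ respectively.
By \eqref{action} they act as
\begin{equation}\label{splitmerge}
e_\pi\spl e_\sigma\colon f\mapsto\frac{\beta(\pi)}{\beta(\sigma)}\,f,
\qquad\qquad
e_\sigma\mer e_\pi\colon f\mapsto
\sum_{w\in G_\sigma/G_\pi}w\Big(\frac{\delta(\sigma)}{\delta(\pi)}\,f\Big).
\end{equation}
The matrix $\spl$ is the sum of all distinct splits and $\mer$ is the sum of all
distinct merges. So $D$, the splits and the merges also generate
$\cC(R,G;\beta,\delta)$.

\subsection{Completion}
Now let $R$ be a polynomial or Laurent polynomial ring in finitely many
variables over $\FF$, and put $Z=R^G$. Fix a maximal ideal $\fp\subset R$ with
stabiliser $G_\fp$, and let $\fm=\fp\cap Z$. We denote by $\widehat R$ and
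$\widehat Z$ the completions at $\fp$ and $\fm$.

\begin{lemma}\label{LemCompl}
We have $\widehat Z=\widehat R^{\,G_\fp}$. If $\cC=\cC(R,G;\beta,\delta)$ is a
finitely generated $Z$-module, then the inclusion $R\subset\widehat R$ induces
an isomorphism of $\widehat Z$-algebras
\[
\varprojlim\cC/\fm^k\cC\;\cong\;\cC(\widehat R,G_\fp;\beta,\delta).
\]
\end{lemma}

\begin{proof}
The ring $Z$ is noetherian, $R$ is finite over $Z$, and the maximal ideals of
$R$ above $\fm$ form the orbit $G\fp$. Hence $\widehat Z$ is flat over $Z$, and
$\widehat Z\otimes_ZR$ is the product of the completions of $R$ at the ideals in
$G\fp$. Let $Y$ be a finite $G$-set. Taking invariants is taking a kernel, so it
commutes with flat base change. Moreover, projection to the factor $\widehat R$
identifies the $G$-equivariant maps from $Y$ to the product with the
$G_\fp$-equivariant maps from $Y$ to $\widehat R$. Thus
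\begin{equation}\label{basechange}
\widehat Z\otimes_Z\Map_G(Y,R)\;\cong\;\Map_{G_\fp}(Y,\widehat R).
\end{equation}
Taking for $Y$ a point gives the first claim.

Since $\cC$ is finite over $Z$, its completion is $\widehat Z\otimes_Z\cC$.
Consider the algebra map
\[
\widehat Z\otimes_Z\cC\to\Map_{G_\fp}(\Pi\times\Pi,\Frac\widehat R),
\qquad z\otimes\phi\mapsto z\phi .
\]
Every element of $F$ has a denominator in $Z$, so multiplication by some nonzero
element of $Z$ embeds $\cC$ into $\Map_G(\Pi\times\Pi,R)$. Flatness and
\eqref{basechange} for $Y=\Pi\times\Pi$ now show that our map is injective. Its
image is generated by $\spl$, $\mer$ and $\widehat ZD$, and
$\widehat ZD=\Map_{G_\fp}(\Pi,\widehat R)$ by \eqref{basechange} for $Y=\Pi$.
\end{proof}

\section{Straight lines}\label{SecLines}

In this section and the next we take $G=\fS$ and
$R=\cP=\FF[X_1^{\pm1},\dots,X_n^{\pm1}]$, with $w(X_i)=X_{w(i)}$. We put
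\begin{equation}\label{betadelta}
\beta(\pi)=\prod_{(i,j)\in\pi}(X_i-qX_j),\qquad
\delta(\pi)=\prod_{(i,j)\in\pi}(X_i-X_j),
\end{equation}
and $\cC=\cC(\cP,\fS;\beta,\delta)$. Our aim is to produce elements of $\cC$
with prescribed leading terms.

\subsection{Monotone sequences}
For arbitrary $\pi,\sigma\in\Pi$ set
\[
c(\pi,\sigma)=\prod_{(i,j)\in\pi\setminus\sigma}(X_i-qX_j)
\prod_{(i,j)\in\sigma\setminus\pi}(X_i-X_j)^{-1}.
\]
This is an equivariant matrix without zero entries. It agrees with $\spl$ where
$\pi\supseteq\sigma$, and with $\mer$ where $\pi\subseteq\sigma$. Call a
sequence $\sigma_0,\dots,\sigma_r$ in $\Pi$ \emph{monotone} if, for each pair
$(i,j)$, membership of $(i,j)$ in $\sigma_k$ changes at most once as $k$
increases. Comparing the factors which belong to each pair gives
\begin{equation}\label{monotone}
c(\sigma_0,\sigma_r)=c(\sigma_0,\sigma_1)\cdots c(\sigma_{r-1},\sigma_r)
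\qquad\text{for monotone sequences.}
\end{equation}

\subsection{Leading terms}
Let $x,y\in\R^n$. By (P1), a matrix $\phi\in e_{[x]}\M e_{[y]}$ is the same as
an equivariant function $\phi(x',y')=\phi([x'],[y'])$ on $\fS x\times\fS y$.

\begin{definition}
A matrix $\phi\in e_{[x]}\M e_{[y]}$ has \emph{leading term $g$ at $(x,y)$} if
$\phi(x,y)=g$, and if every $(x',y')\in\fS x\times\fS y$ with $\phi(x',y')\neq0$
either lies in the orbit $\fS(x,y)$ or satisfies $|x'-y'|<|x-y|$.
\end{definition}

\begin{lemma}\label{LemTriangle}
Let $u$ be an interior point of the segment from $x$ to $y\neq x$. If $\phi$ has
leading term $g$ at $(x,u)$ and $\phi'$ has leading term $g'$ at $(u,y)$, then
$\phi\phi'$ has leading term $gg'$ at $(x,y)$.
\end{lemma}

\begin{proof}
For $(x',y')\in\fS x\times\fS y$ we have
$(\phi\phi')(x',y')=\sum_{u'\in\fS u}\phi(x',u')\,\phi'(u',y')$. Suppose that
$|x'-y'|\geq|x-y|$ and that the summand for $u'$ is nonzero. Then
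\[
|x-y|\leq|x'-y'|\leq|x'-u'|+|u'-y'|\leq|x-u|+|u-y|=|x-y|,
\]
so equality holds throughout. In particular $|x'-u'|=|x-u|$, which forces
$(x',u')=w(x,u)$ for some $w\in\fS$. Furthermore $u'$ lies on the segment from
$x'$ to $y'$ and divides it in the same ratio as $u$ divides the segment from
$x$ to $y$. Since $w$ is linear, $y'=wy$, and so $(x',y')\in\fS(x,y)$. If
$(x',y')=(x,y)$, the equality of ratios gives $u'=u$. Hence
$(\phi\phi')(x,y)=gg'$.
\end{proof}

\begin{proposition}\label{PropLines}
Let $x,y\in\R^n$, and let $f\in\cP$ be invariant under the stabiliser of the
pair $(x,y)$. Then some element of $\cC$ has leading term $f\,c([x],[y])$ at
$(x,y)$.
\end{proposition}

\begin{proof}
Assume first that $[x]\supseteq[y]$. By (P1) and (P2) the stabiliser of $(x,y)$
is that of $[x]$, so some $\tilde f\in D$ has the value $f$ at $[x]$. The matrix
$\tilde f\,e_{[x]}\spl e_{[y]}$ is supported on the orbit of $(x,y)$ and has the
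required entry. If $[x]\subseteq[y]$, use $e_{[x]}\mer e_{[y]}\tilde f$ with
$\tilde f([y])=f$ instead.

In the remaining case $x\neq y$. On the segment from $x$ to $y$, mark the end
points and the points where it meets a hyperplane $\{u_i=u_j\}$ not containing
it. Add the midpoint between any two consecutive marked points, and list all
these points in order as $x=u^0,u^1,\dots,u^r=y$. A strict inequality between
two coordinates at a marked point still holds at the adjacent midpoints. Hence
one of $[u^{k-1}]$ and $[u^k]$ contains the other, for each $k$. By linearity,
each pair $(u^{k-1},u^k)$ has the same stabiliser as $(x,y)$.

The first case thus provides $\phi_1,\dots,\phi_r\in\cC$ such that $\phi_k$ has
leading term $c([u^{k-1}],[u^k])$ at $(u^{k-1},u^k)$, with an extra factor $f$
for $k=1$. By Lemma~\ref{LemTriangle}, the leading term of $\phi_1\cdots\phi_r$
at $(x,y)$ is the product of these. The sequence $[u^0],\dots,[u^r]$ is
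monotone, because each $u_j-u_i$ is an affine function along the segment. We
conclude by \eqref{monotone}.
\end{proof}

\begin{example}
Let $n=2$, $x=(0,1)$ and $y=(1,0)$. The segment crosses the wall $u_1=u_2$ once,
and the construction gives a merge followed by a split. Its row at $x$ has two
entries. The leading one belongs to the path which crosses the wall. The other
belongs to the path which is reflected at the wall and returns to $x$.
\end{example}

\section{The affine Schur algebra}

In this section we identify the affine Schur algebra with the algebra $\cC$ of
Section~\ref{SecLines}. We write $Z=\cP^\fS$ and $e_J=e_{\pi_J}$.

The \emph{affine Hecke algebra} $\cH$ is generated by the algebra $\cP$ and
elements $T_1,\dots,T_{n-1}$, subject to the braid relations and
\[
(T_i-q)(T_i+1)=0,\qquad T_iX_iT_i=qX_{i+1},\qquad
T_iX_j=X_jT_i\quad(j\neq i,i+1).
\]
We use two standard facts due to Bernstein, see \cite[\S3]{Lu}. The elements
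$T_w$ for $w\in\fS$ form a basis of $\cH$ as a left $\cP$-module, and
\begin{equation}\label{Bernstein}
T_if=s_i(f)\,T_i+(q-1)X_{i+1}\frac{f-s_i(f)}{X_{i+1}-X_i}\qquad(f\in\cP).
\end{equation}
In particular $Z$ is central in $\cH$, and $\cH$ is a finite $Z$-module.

\begin{definition}
For $J\subseteq\bbI$ let $\bv_J=\sum_{w\in W_J}T_w$. The \emph{affine Schur
algebra} is the $Z$-algebra
$\cS=\End_\cH\big(\bigoplus_{J\subseteq\bbI}\bv_J\cH\big)$.
\end{definition}

\begin{theorem}\label{ThmS}
The algebra $\cS$ is a finite $Z$-module, and there is an isomorphism of
$Z$-algebras $\rho\colon\cS\to\cC(\cP,\fS;\beta,\delta)$, with $\beta$ and
$\delta$ as in \eqref{betadelta}.
\end{theorem}

The proof takes up the next three subsections.

\subsection{The polynomial representation of $\cH$}
Induce the character $T_i\mapsto-1$ of the finite Hecke algebra to $\cH$. The
resulting module is $\cP$, and we extend the action to $F=F^\fS\otimes_Z\cP$. By
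\eqref{Bernstein} it is given by
\begin{equation}\label{DL}
T_i+1=\frac{X_i-qX_{i+1}}{X_i-X_{i+1}}\,(1-s_i).
\end{equation}
By Lemma~\ref{LemGalois}, an $F^\fS$-linear operator on $F$ is a matrix
$h\in e_\omega\M e_\omega$. It equals $\sum_wh_w\,w$ with
$h_w=h(\omega,w\omega)$. We call $\{w\mid h_w\neq0\}$ the \emph{support} of $h$.

\begin{lemma}\label{LemHecke}
For all $w\in\fS$ we have
\begin{equation}\label{triangular}
T_w\in c(\omega,w\omega)\,w+\sum_{v<w}F\,v.
\end{equation}
Hence $\cH$ acts faithfully. If $h\in\cH$ and $w$ is Bruhat maximal in the
support of $h$, then $h_w\in\cP\,c(\omega,w\omega)$.
\end{lemma}

\begin{proof}
For $w=s_i$, formula \eqref{triangular} follows from \eqref{DL}. Let $ws_i>w$.
The partitions $w\omega$ and $ws_i\omega$ differ only in the order of $w(i)$ and
$w(i+1)$, on which $\omega$ and $w\omega$ agree. So $\omega,w\omega,ws_i\omega$
is monotone, and
$c(\omega,w\omega)\,w\big(c(\omega,s_i\omega)\big)=c(\omega,ws_i\omega)$.
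Now \eqref{triangular} follows by induction and the subword property. For
$h=\sum_vp_vT_v$ with $p_v\in\cP$, it shows that the support of $h$ and the set
$\{v\mid p_v\neq0\}$ have the same maximal elements $w$, and that
$h_w=p_w\,c(\omega,w\omega)$ for these.
\end{proof}

From now on we regard $\cH$ as a subalgebra of $e_\omega\M e_\omega$. Consider
\[
\spl_J=e_\omega\spl e_J\colon F^{W_J}\to F\qquad\text{and}\qquad
\mer_J=e_J\mer e_\omega\colon F\to F^{W_J}.
\]
The first map is injective. The second is nonzero and $F^{W_J}$-linear, hence
surjective.

\begin{lemma}\label{Lemv}
We have $\bv_J=\spl_J\mer_J$.
\end{lemma}

\begin{proof}
Put $b=\beta(\omega)/\beta(\pi_J)$ and $d=\delta(\omega)/\delta(\pi_J)$, and let
$N=\sum_{w\in W_J}(-1)^{\ell(w)}w$. Since $w(d)=(-1)^{\ell(w)}d$ for $w\in W_J$,
formula \eqref{splitmerge} gives $\spl_J\mer_J=(b/d)N$.

For $s_i\in J$ we have $\bv_J\in\cH(T_i+1)$, and so $\bv_Js_i=-\bv_J$ by
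\eqref{DL}. As $\bv_J$ is supported on $W_J$, it equals $gN$ for some $g\in F$.
By \eqref{triangular}, the coefficient in $\bv_J$ of the longest element $w_J$
of $W_J$ is $c(\omega,w_J\omega)=b/w_J(d)$. Hence $g=b/d$.
\end{proof}

\subsection{A faithful representation of $\cS$}

\begin{proposition}\label{PropRho}
The algebra $\cS$ is a finite $Z$-module. There is an injective $Z$-algebra map
$\rho\colon\cS\to\M$ which sends $\psi\in\Hom_\cH(\bv_J\cH,\bv_K\cH)$ to the
unique $\phi\in e_K\M e_J$ with
\begin{equation}\label{rhodef}
\psi(\bv_J)=\spl_K\,\phi\,\mer_J .
\end{equation}
Its image contains $\cC$.
\end{proposition}

\begin{proof}
The map $\psi\mapsto\psi(\bv_J)$ embeds the space of homomorphisms into $\cH$,
which gives finiteness since $Z$ is noetherian. Write
$\psi(\bv_J)=\sum_wp_wT_w$ with $p_w\in\cP$. For $s_i\in J$ we have
$\bv_J(T_i-q)=0$, hence $\psi(\bv_J)(T_i-q)=0$. Comparing coefficients gives
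$p_{ws_i}=p_w$ for all $w$. Therefore $\psi(\bv_J)=h\bv_J$ for some $h\in\cH$,
and $\psi$ is left multiplication by $h$.

As $h\bv_J\in\bv_K\cH$, the operator $h$ maps $\bv_JF=\spl_JF^{W_J}$ into
$\bv_KF=\spl_KF^{W_K}$. By Lemma~\ref{LemGalois} we get $h\spl_J=\spl_K\phi$
for some $\phi\in e_K\M e_J$, and composing with $\mer_J$ yields \eqref{rhodef}.
Since $\spl_K$ is injective and $\mer_J$ is surjective, $\psi$ and $\phi$
determine each other. If also $h'\spl_K=\spl_L\phi'$, then
$h'h\spl_J=\spl_L\phi'\phi$. So $\rho$ is an injective algebra map, and it is
$Z$-linear.

It remains to reach the generators of $\cC$. An element $f\in\cP^{W_J}$ commutes
with $\bv_J$ by \eqref{Bernstein}, and $\rho$ sends left multiplication by $f$
on $\bv_J\cH$ to the diagonal matrix in $De_J$ with value $f$ at $\pi_J$. So the
image contains $D$. For $J\subseteq K$ we have
$\bv_K\in\bv_J\cH\cap\cH\bv_J$. This gives the inclusion
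$\bv_K\cH\to\bv_J\cH$ and a homomorphism $\bv_J\cH\to\bv_K\cH$ with
$\bv_J\mapsto\bv_K$. By Lemma~\ref{Lemv} and \eqref{splitmerge},
\[
\bv_K=\spl_J\,(e_J\spl e_K)\,\mer_K=\spl_K\,(e_K\mer e_J)\,\mer_J .
\]
Hence $\rho$ sends these two maps to the split $e_J\spl e_K$ and the merge
$e_K\mer e_J$.
\end{proof}

\subsection{Generation by splits, merges and polynomials}
We now finish the proof of Theorem~\ref{ThmS} by showing that
$\rho(\cS)\subseteq\cC$.

\begin{proof}[Proof of Theorem~\ref{ThmS}]
Fix $J,K\subseteq\bbI$ and weakly increasing $x,y\in\R^n$ with $[x]=\pi_K$ and
$[y]=\pi_J$. Let $0\neq\phi\in e_K\rho(\cS)e_J$. By \eqref{rhodef}, the matrix
$h=\spl_K\phi\mer_J$ lies in $\cH$. By (P2) only one term contributes to each
entry of this product, namely
\begin{equation}\label{entries}
h_w=c(\omega,\pi_K)\;\phi(x,wy)\;c(w\pi_J,w\omega).
\end{equation}
The support of $h$ is thus $\{w\mid\phi(x,wy)\neq0\}$. It is a nonempty union of
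double cosets $W_KwW_J$. These double cosets correspond to the orbits
$\fS(x,wy)$, and the distance $|x-wy|$ is constant on each. Among the elements
of the support with the largest distance, choose $w$ of maximal length.

{\bf Claim 1:} The element $w$ is Bruhat maximal in the support of $h$.

If $i<j$ and $v(i)<v(j)$, then for $t=(i\;j)$ we have
\[
|x-vty|^2-|x-vy|^2=2\,(x_{v(j)}-x_{v(i)})(y_j-y_i)\geq0 .
\]
So the distance increases weakly along the Bruhat order. The length increases
strictly, and the claim follows.

{\bf Claim 2:} The sequence $\omega,\ \pi_K,\ w\pi_J,\ w\omega$ is monotone.

We have $\omega\supseteq\pi_K$ and $w\pi_J\subseteq w\omega$. Hence a pair
$(i,j)$ which violates monotonicity lies in $\omega\cap w\omega$ and is missing
from $\pi_K$ or from $w\pi_J$. Then $i$ and $j$ share a block of $\pi_K$ or of
$w\pi_J$. So $t=(i\;j)$ lies in $W_K$ or in $wW_Jw^{-1}$, and $tw\in W_KwW_J$
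belongs to the support. But $(i,j)\in\omega\cap w\omega$ means $i<j$ and
$w^{-1}(i)<w^{-1}(j)$. Thus $tw>w$, contradicting Claim~1.

By Claim~2, \eqref{monotone} and \eqref{entries}, we have
\[
f:=\frac{\phi(x,wy)}{c(\pi_K,w\pi_J)}=\frac{h_w}{c(\omega,w\omega)} ,
\]
and $f\in\cP$ by Claim~1 and Lemma~\ref{LemHecke}. Since $\phi$ and $c$ are
equivariant, $f$ is invariant under the stabiliser of $(x,wy)$. By
Proposition~\ref{PropLines}, some $\phi'\in e_K\cC e_J$ has leading term
$\phi(x,wy)$ at $(x,wy)$. The difference $\phi-\phi'$ lies in $\rho(\cS)$ by
Proposition~\ref{PropRho}. It vanishes on the orbit of $(x,wy)$, and it agrees
with $\phi$ on all other orbits of distance at least $|x-wy|$.

Each such step therefore lowers either the largest distance in the support or
the number of orbits at that distance. There are finitely many orbits, so we
reach zero after finitely many steps. Hence $\phi\in\cC$.
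\end{proof}

\section{Quiver Schur algebras}

We recall the quiver Schur algebra in the form given in \cite[\S8.2]{MS}, which
makes sense over any field, and observe that it is an instance of
Definition~\ref{DefC}.

Fix $\ba=(a_1,\dots,a_n)\in(\FF^\times)^n$, with stabiliser
$\fS_\ba\subseteq\fS$. Consider the quiver with vertex set $\FF^\times$ and
arrows $a\to qa$, and the dimension vector $\mathbf d$ given by
$d_a=|\{j\mid a_j=a\}|$. Let $\bP=\FF[z_1,\dots,z_n]$. The \emph{Euler class}
and the \emph{symmetriser} of $\pi\in\Pi$ are
\begin{equation}\label{Euler}
\tE(\pi)=\prod_{\substack{(i,j)\in\pi\\a_i=qa_j}}(z_i-z_j),\qquad\qquad
\tS(\pi)=\prod_{\substack{(i,j)\in\pi\\a_i=a_j}}(z_i-z_j).
\end{equation}
Both $\tE$ and $\tS$ are $\fS_\ba$-equivariant maps $\Pi\to\bP$.

A \emph{vector composition} is a sequence $\la=(\la^1,\dots,\la^r)$ of nonzero
dimension vectors with sum $\mathbf d$. It defines $\pi_\la\in\Pi$ as follows.
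For each vertex $a$, list the indices $j$ with $a_j=a$ in increasing order, and
put the first $\la^1_a$ of them into the first block, the next $\la^2_a$ into
the second block, and so on. The $\pi_\la$ represent the $\fS_\ba$-orbits in
$\Pi$. The coarsenings of $\pi_\la$ are the $\pi_\mu$ where $\mu$ arises from
$\la$ by adding up consecutive terms. Let $\fS_\la$ be the stabiliser of
$\pi_\la$ in $\fS_\ba$, and put $\Lambda_\la=\bP^{\fS_\la}$ and
$\Lambda=\bigoplus_\la\Lambda_\la$.

\begin{definition}\label{DefA}
The \emph{quiver Schur algebra} $\bA_\ba$ is the subalgebra of
$\End_\FF(\Lambda)$ generated by the following maps, each extended by zero to
the other summands:
\begin{enumerate}[i.)]
\item the multiplications $\Lambda_\la\to\Lambda_\la$ by elements of
$\Lambda_\la$,
\item for $\pi_\la\supseteq\pi_\mu$, the split $\Lambda_\mu\to\Lambda_\la$,
$f\mapsto\dfrac{\tE(\pi_\la)}{\tE(\pi_\mu)}f$,
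\item for $\pi_\la\supseteq\pi_\mu$, the merge $\Lambda_\la\to\Lambda_\mu$,
$f\mapsto\displaystyle\sum_{w\in\fS_\mu/\fS_\la}
w\Big(\frac{\tS(\pi_\mu)}{\tS(\pi_\la)}f\Big)$.
\end{enumerate}
\end{definition}

The merge does take values in polynomials. Its summands have at most simple
poles, along hyperplanes $z_i=z_j$ with $(i\;j)\in\fS_\mu$. The summands whose
denominator contains $z_i-z_j$ are interchanged in pairs by $(i\;j)$, so their
poles cancel.

\begin{remark}
Let $\ba=(q^{i_1},\dots,q^{i_n})$, and let $e$ be the order of $q$. Only the
vertices $q^i$ matter, and they form the cyclic quiver with $e$ vertices (the
infinite linear quiver if $e=\infty$). Then $\bA_\ba$ is the algebra
$\bA_{\mathbf i}$ of \cite[\S8.2]{MS}. The variable $z_{i,m}$ used there is our
$z_j$ for the $m$th index $j$ with $a_j=q^i$. A label $\mathbf u_J$ corresponds
to the vector composition which counts the entries in each of its parts.
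\end{remark}

\begin{proposition}\label{PropA}
We have $\bA_\ba\cong\cC(\bP,\fS_\ba;\tE,\tS)$, and this algebra is a finite
$\bP^{\fS_\ba}$-module.
\end{proposition}

\begin{proof}
The space $\Lambda=\Map_{\fS_\ba}(\Pi,\bP)$ spans
$\Map_{\fS_\ba}(\Pi,\Frac\bP)$ over the field of invariants. So, by
Lemma~\ref{LemGalois}, an equivariant matrix is determined by its effect on
$\Lambda$. By \eqref{splitmerge}, the diagonal matrices, splits and merges act
as the generators in Definition~\ref{DefA}. Finiteness holds because $\bA_\ba$
consists of linear endomorphisms of the finite module $\Lambda$ over the
noetherian ring $\bP^{\fS_\ba}$.
\end{proof}

Give each $z_j$ degree $2$, and shift $\Lambda_\la$ down by half the degree of
$\tE(\pi_\la)\tS(\pi_\la)$. Then $\bA_\ba$ is generated by homogeneous
operators, so it is $\Z$-graded. The shift only serves to give a split and the
opposite merge the same degree.

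\section{The Isomorphism Theorem}

In this section we complete both algebras and compare them. Let
$\fm\subset Z$ be the kernel of the central character $\chi_\ba$ obtained by
restricting $X_j\mapsto a_j$. Let $\fn\subset\bP^{\fS_\ba}$ be the ideal of
invariants without constant term. We put
\[
\widehat\cS_\ba=\varprojlim\cS/\fm^k\cS,\qquad\qquad
\widehat\bA_\ba=\varprojlim\bA_\ba/\fn^k\bA_\ba .
\]
By Proposition~\ref{PropA}, $\widehat\bA_\ba$ is also the product of the graded
pieces of $\bA_\ba$.

\begin{remark}
These are the completions of \cite{MS}. For $\cS$ one can equally use the ideals
$\bigoplus_{J,K}\Hom_\cH(\bv_J\cH,\fm^k\bv_K\cH)$, by the Artin--Rees lemma. For
$\bA_\ba$ one can equally use the ideals $\bA_\ba I^k\bA_\ba$, where $I$ is the
ideal of all elements of positive degree in the polynomial subalgebra $\Lambda$.
Indeed, $I^N\subseteq\fn\Lambda\subseteq I$ for large $N$.
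\end{remark}

\begin{theorem}[Isomorphism Theorem]\label{IsoTheorem}
The substitution $X_j=a_j(1-z_j)$ induces an isomorphism of algebras
\[
\widehat\cS_\ba\;\cong\;\widehat\bA_\ba ,
\]
and compatible isomorphisms $\cS/\fm^k\cS\cong\bA_\ba/\fn^k\bA_\ba$ for all $k$.
In particular $\widehat\cS_\ba$ is the completion of a $\Z$-graded algebra, and
the category of $\cS$-modules with generalised central character $\chi_\ba$
inherits a grading.
\end{theorem}

\begin{proof}
The ideal $(X_1-a_1,\dots,X_n-a_n)$ of $\cP$ lies above $\fm$ and has stabiliser
$\fS_\ba$. The substitution identifies the completion of $\cP$ at this ideal
$\fS_\ba$-equivariantly with $\widehat\bP=\FF[[z_1,\dots,z_n]]$. Applying
Lemma~\ref{LemCompl} to Theorem~\ref{ThmS} and to Proposition~\ref{PropA} gives
\[
\widehat\cS_\ba\cong\cC(\widehat\bP,\fS_\ba;\beta,\delta)
\qquad\text{and}\qquad
\widehat\bA_\ba\cong\cC(\widehat\bP,\fS_\ba;\tE,\tS).
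\]
In $\widehat\bP$, the element $X_i-qX_j$ equals $-a_i(z_i-z_j)$ if $a_i=qa_j$.
Otherwise its constant term $a_i-qa_j$ is nonzero, and it is a unit. The same
holds with $1$ in place of $q$. Comparing \eqref{betadelta} with \eqref{Euler},
we see that $\varepsilon=\beta/\tE$ and $\eta=\delta/\tS$ are units of the ring
$\Map_{\fS_\ba}(\Pi,\widehat\bP)$ of diagonal matrices. Both algebras contain
this ring, and
\[
\beta\zeta\beta^{-1}=\varepsilon\,(\tE\zeta\tE^{-1})\,\varepsilon^{-1},
\qquad\qquad
\delta\zeta^t\delta^{-1}=\eta\,(\tS\zeta^t\tS^{-1})\,\eta^{-1}.
\]
So each of the two matrix algebras contains the generators of the other, and
they are equal.

By Lemma~\ref{LemCompl}, the local ring $\widehat\bP^{\fS_\ba}$ is the
completion both of $Z$ at $\fm$ and of $\bP^{\fS_\ba}$ at $\fn$, and our
isomorphism is linear over it. Reducing modulo the powers of its maximal ideal
gives the isomorphisms of quotients. Hence the $\cS$-modules in which every
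element is killed by a power of $\fm$ are the same as the $\bA_\ba$-modules in
which every element is killed by a power of $\fn$. The graded
$\bA_\ba$-modules with this property form the graded version of this category.
\end{proof}

\section{Two special cases}

\subsection{The group $\GL_2(\mathbb Q_5)$ in characteristic $3$}
We illustrate the proof with the example of \cite[\S10]{MS}. Here $n=2$, $q=-1$
and $\ba=(-1,1)$, so $\fS_\ba$ is trivial. Order $\Pi$ as $(1|2),(12),(2|1)$,
and put $t=z_1-z_2$. Then $X_1+X_2=t$, while $X_1-X_2=z_1+z_2-2$ is a unit. We
find
\[
\beta=(t,1,t),\quad\tE=(t,1,-t),\qquad
\delta=(X_1-X_2,\,1,\,X_2-X_1),\quad\tS=(1,1,1).
\]
With $O=\FF[[z_1,z_2]]$, both completed algebras are therefore equal to
\[
\begin{pmatrix}O&tO&tO\\O&O&O\\tO&tO&O\end{pmatrix}.
\]

\subsection{The case $q=1$}
We never assumed $q\neq1$, so this case, treated separately in \cite[\S11]{MS},
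is included in Theorem~\ref{IsoTheorem}. The quiver is then a union of Jordan
quivers. For $\ba=(1,\dots,1)$ we have $\fS_\ba=\fS$, and the substitution
$X_j=z_j$ gives $\beta=\delta=\tE=\tS$. Theorem~\ref{ThmS} and
Proposition~\ref{PropA} therefore also yield the uncompleted isomorphism
$\cS\cong\bA_\ba[(z_1\cdots z_n)^{-1}]$.

\end{document}
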